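\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Generalized Kähler structures of constant scalar curvature and Poisson K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apostolov, Pym and Streets conjectured that a holomorphic Poisson manifold $(X,\sigma)$ is Poisson K-polystable exactly when the small multiples of $\sigma$ underlie generalized Kähler structures of constant scalar curvature. We prove that existence implies polystability on every Fano manifold, in every dimension, for the generalized Kähler classes obtained by deforming the anticanonical Kähler class. The metrics need not be close to Kähler metrics, and the test configurations may be singular. For other polarizations we obtain the same conclusion on smooth and on dominating test configurations. The analytic result behind this holds for Poisson tensors of any size: on a compact Kähler manifold, a generalized Kähler structure of constant scalar curvature minimizes the Mabuchi energy in its class.
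\end{abstract}

\section{Introduction}

L.~Boulanger \cite{bou} proposed to define the scalar curvature of a generalized Kähler structure of symplectic type as a moment map. Such a definition predicts that structures of constant scalar curvature exist only on stable manifolds. We prove this prediction for Fano manifolds, without any symmetry assumption. Three earlier developments lead to the result.

(1) The first is the Kähler case. A constant scalar curvature Kähler metric minimizes the Mabuchi energy (Chen--Tian \cite{ct}, Berman--Berndtsson \cite{bb}). A polarized manifold carrying one is K-polystable (Berman--Darvas--Lu \cite{bdl}, after Donaldson \cite{don} and Stoppa \cite{sto}). The proofs use weak geodesics or Bergman kernels, and both rest on a global Kähler potential.

(2) The second is the Calabi program for generalized Kähler (GK) structures. Boulanger's moment map was constructed in general by R.~Goto \cite{goto2}. Apostolov--Streets--Ustinovskiy \cite{asu2} introduced GK classes and a Mabuchi energy, showed that it is convex along smooth geodesics, and proved that toric structures of constant scalar curvature (cscGK) force toric K-stability. Outside the toric setting their geodesics are not known to exist, and a GK class has no global potential. Apostolov--Pym--Streets \cite{aps} then defined \emph{Poisson K-polystability}, by testing only the degenerations of $X$ to which $\sigma$ extends. They conjectured that it is equivalent to the existence of cscGK structures with Poisson tensor $\lambda\sigma$ for all small $\lambda$. They proved existence on Kähler--Einstein Fano manifolds, and settled the case of $\mathbb{P}^2$. The existence half needs a modification in general, since it fails for $\sigma=0$ \cite{liu}. We address the other half.

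(3) The third is a recent theorem of J.~Streets on the pluriclosed flow.

\begin{thm}[{\cite[Theorem 1.1]{str26}}]\label{ThmStreets}
On a compact complex manifold $X$ admitting Kähler metrics, the pluriclosed flow starting at a pluriclosed metric $\omega$ exists smoothly for as long as the Aeppli class $[\omega]-2\pi s\,c_1(X)$ contains a positive form.
\end{thm}

When $H^{0,2}(X)=0$ and $\lambda$ is small, the Kähler metrics in a class $\alpha$ deform to GK structures with Poisson tensor $\lambda\sigma$ \cite{goto1,gua2}. These lie in one GK class, which we call the \emph{standard class} $\cG_\lambda$ (Definition \ref{DefStandard}). Our main result is the following.

\begin{thm}[cf. Theorem \ref{ThmMain}]\label{ThmFano}
Let $\sigma$ be a holomorphic Poisson structure on a Fano manifold $X$, and let $\alpha=2\pi c_1(X)$. If $\cG_\lambda$ contains a cscGK structure for a sequence of nonzero $\lambda$ tending to $0$, then $(X,\sigma,-K_X)$ is Poisson K-polystable.
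\end{thm}

No bound on the cscGK structures is assumed as $\lambda\to0$, and $X$ itself may be K-unstable. When $X$ is Kähler--Einstein we obtain the converse of the existence theorem of \cite{aps} in the standard classes (Corollary \ref{CorKE}). The proof rests on the following theorem, in which $\sigma$ and the GK class are arbitrary.

\begin{thm}[cf. Theorem \ref{ThmSlope} and Corollary \ref{CorMin}]
On a compact complex manifold admitting Kähler metrics, a cscGK structure of symplectic type minimizes the Mabuchi energy in its GK class.
\end{thm}

Two tools replace pluripotential theory. In Section \ref{SecTangent} we observe that the entropy term of the Mabuchi energy is a convex function of $F^{n-1}$ and $F^n$, where $F$ is the symplectic form. This gives a lower bound that is tangent to the energy at any given structure. In Section \ref{SecGeod} we build approximate geodesics by alternating the flow with the addition of forms pulled back from an elliptic curve, and we show that a time average of the energy is asymptotically convex along them. Section \ref{SecTC} applies this to test configurations.

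Several ideas come from Kähler geometry. Envelopes as zero-temperature limits, and the preservation of positivity in families by the Kähler--Ricci flow, are due to R.~Berman \cite{ber1,ber2}. Replacing the Mabuchi energy by a difference quotient of energies resembles the approach of Darvas--Zhang \cite{dz}. The perturbation used in the equality case is adapted from \cite{bb,bdl}.

We work with projective test configurations, whereas \cite{aps} allows Kähler ones. Our stability results concern the standard classes; we do not know whether other GK classes with the same Poisson tensor and de Rham class exist. For a general polarization, Theorem \ref{ThmMain} covers only part of the Poisson test configurations.

\section{Generalized Kähler structures of symplectic type}

In this section we collect the variational formulas used later. Throughout, $X=(M,J)$ is a compact connected complex manifold of dimension $n$ admitting Kähler metrics.

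\subsection{Hamiltonian variations}

A \emph{GK structure} is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. Let $g$ be the symmetric part of $F(\cdot,J\cdot)$, and let $\omega_I,\omega_J$ be its fundamental forms. Then $Q=\frac12[I,J]g^{-1}$ is the real part of a holomorphic Poisson structure $\sigma$ on $X$, and $I=J-QF$. Conversely \cite{gua1,gua2}, a closed taming form $F$ is GK with Poisson tensor $\sigma$ if and only if $FJ+J^*F=FQF$. This equation can be written
\begin{equation}\label{eqP}
F^{-1}=B+\Pi,\qquad \Pi=-\tfrac12JQ,\qquad B\text{ of type }(1,1).
\end{equation}
The bivector $\Pi$ depends only on $\sigma$.

Write $F^{[k]}=F^k/k!$, $v_F=F^{[n]}$ and $\tr_F\eta=\eta\wedge F^{[n-1]}/v_F$. Let $\av f=\av f_F$ be the mean of $f$ for $v_F$. From $F^{-1}=-\frac12(I+J)g^{-1}$ one finds that $B$ is the inverse of the fundamental form of the Hermitian metric $-4g(I+J)^{-2}$. The volume form of this metric is
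$$\nu=v_F^2/v_g .$$
We regard $B$ as a positive Hermitian matrix. If $\eta$ has type $(1,1)$, then $\tr_F\eta$ is its contraction with $B$.

Set $d^c_Jf=-\frac12df\circ J$, $\Delta_Jf=\tr_{\omega_J}dd^c_Jf$, and likewise for $I$. Put $X_f=\frac12Q\,df$. Types and the unadorned $d^c$ refer to $J$. We have
\begin{equation}\label{eqAlg}
\begin{gathered}
d^c_If=d^c_Jf+\iota_{X_f}F,\qquad \iota_{JA}F=-(\iota_AF)\circ I,\\
\tr_F(\xi\wedge\iota_AF)=\xi(A),\qquad \tr_F(df\wedge d^c_If')=\tr_F(df'\wedge d^c_Jf).
\end{gathered}
\end{equation}
The last identity gives
\begin{equation}\label{eqAdj}
\av{f\,\tr_Fdd^c_If'}=\av{f'\tr_Fdd^c_Jf}.
\end{equation}

A \emph{GK class} is a smooth path component of the set of GK structures with given $\sigma$ and given de Rham class. Every smooth path in it satisfies $\dot F=dd^c_I\phi$ for a \emph{potential} $\phi$, unique up to constants \cite[Proposition 2.17]{asu2}. We call $\int\sup|\phi|$ the \emph{length} of the path.

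Since $2F^{-1}=\omega_I^{-1}+\omega_J^{-1}$, a variation $\dot F$ with $J$ fixed changes $\log\nu$ by $\tr_{\omega_I}\dot F$. Moreover $\mathcal L_{X_\phi}J=-Q\,dd^c_J\phi$. So by \eqref{eqAlg}, the variation $dd^c_I\phi$ is the sum of $\mathcal L_{X_\phi}$ and of the variation $dd^c_J\phi$ that keeps $I$ fixed. Therefore
\begin{equation}\label{eqNu}
\dot I=\mathcal L_{X_\phi}I,\qquad \dot\nu/\nu=\Delta_I\phi=\Delta_J\phi+\operatorname{div}_\nu X_\phi .
\end{equation}
For fixed $f$, the variation of $dd^c_If$ is $\mathcal L_{X_f}\dot F$ by \eqref{eqAlg}, and it is $\mathcal L_{X_\phi}dd^c_If-dd^c_I(X_\phi f)$ by \eqref{eqNu}. Comparing mixed derivatives, the potentials of a two-parameter family satisfy
\begin{equation}\label{eqFlat}
\partial_1\phi_2-\partial_2\phi_1=X_{\phi_1}\phi_2+\mathrm{const}.
\end{equation}

\begin{lem}\label{LemClosed}
If the constant in \eqref{eqFlat} is zero, then $\partial_1\av{\phi_2}=\partial_2\av{\phi_1}$. Likewise $\partial_1\av{\phi_2\tr_F\eta}=\partial_2\av{\phi_1\tr_F\eta}$ for every closed $(1,1)$-form $\eta$. In particular, the 1-form $\phi\mapsto\av{\phi(\tr_F\eta-\av{\tr_F\eta})}$ is closed.
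\end{lem}

\begin{proof}
Write $d\phi_i=\iota_{A_i}F$, so that $d^c_I\phi_i=\frac12\iota_{JA_i}F$. After an integration by parts, the second difference is a multiple of
$$\int X_{\phi_1}\phi_2\;\eta\wedge F^{[n-1]}-\int(d\phi_2\wedge d^c_I\phi_1-d\phi_1\wedge d^c_I\phi_2)\wedge\eta\wedge F^{[n-2]}.$$
Now $\iota_AF\wedge\iota_{A'}F\wedge\eta\wedge F^{[n-2]}=(F(A,A')\tr_F\eta-\eta(A,A'))v_F$. The terms $\eta(A_i,JA_j)$ cancel by symmetry. By \eqref{eqAlg}, $\tr_F(d\phi_2\wedge d^c_I\phi_1-d\phi_1\wedge d^c_I\phi_2)=X_{\phi_1}\phi_2$. This proves the second identity, and also the first.
\end{proof}

\subsection{The flow and the scalar curvature}

For a volume form $\mu$, let $\Ric_I(\mu)$ be $-dd^c_I$ of the logarithm of its density in $I$-holomorphic coordinates. Define $\Ric_J(\mu)$ in the same way. The Bismut--Ricci form of $(g,J)$ is $\Ric_I(\nu)$ \cite{asu1,afsu}. The \emph{generalized Kähler--Ricci flow} is
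$$\partial_sF=-\Ric_I(\nu).$$
Its $(1,1)$-part is the pluriclosed flow, and it preserves the GK condition and $\sigma$ \cite{st,asu1}. We denote it by $\Psi_s$ and put $\Box=\partial_s-\Delta_J$.

The scalar curvature of \cite{bou,goto2} is, by \cite{asu2},
$$\mathrm{Gscal}=\mathrm{Scal}_g-\tfrac1{12}|d^c\omega_J|^2+2\Delta_gu-|du|^2,\qquad u=\log(v_g/v_F),$$
where $\Delta_g=-d^*d$ and, in this formula only, $d^c=i(\bar\partial-\partial)$. We put $S=\frac12\mathrm{Gscal}$ and $\bar S=\av S$.

\begin{lem}\label{LemFlow}
\begin{itemize}
\item[(i)] For every function $f$,
$$\av{fS}=\av{f\tr_F\Ric_I(\nu)-\Delta_Jf}=\av{f\tr_F\Ric_J(\nu)-\Delta_If}.$$
\item[(ii)] If a path of GK structures is moved by the flow, its potential evolves by $\Box\phi=0$, for a suitable choice of constants.
\item[(iii)] Along the flow, $\Box\log|\xi|_g^2\leq0$ for every nowhere vanishing holomorphic 1-form $\xi$.
\end{itemize}
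\end{lem}

\begin{proof}
(i) The flows with $J$ fixed and with $I$ fixed differ by the diffeomorphisms generated by a multiple of the vector field $\Delta_I-\Delta_J$ \cite{st}. By \eqref{eqNu} this is a modular vector field of $Q$ for $\nu$, so it preserves $\nu$. Computing with $I$ fixed gives $\partial_s\log\nu=-\tr_{\omega_J}\Ric_J(\nu)$. The pluriclosed flow satisfies $\partial_s\log v_g=-\tr_{\omega_J}\Ric_J(v_g)+|T|^2$, where $T$ is the Chern torsion. Hence $u=\frac12\log(v_g/\nu)$ solves the dilaton flow $\Box u=\frac12|T|^2$ (compare \cite{afsu}). For such a function,
$$\partial_s\int fe^{-u}v_g=\int(\Box f-Sf)e^{-u}v_g,$$
by \cite[Lemma 3.2]{strscal}; see also \cite[Section 2.2]{str26}. As $e^{-u}v_g=v_F$, this is the first formula. The second follows because $S$ is symmetric in $I$ and $J$.

(ii) By \eqref{eqNu}, the derivative of $\Ric_I(\nu)$ along the path is $\mathcal L_{X_\phi}\Ric_I(\nu)-dd^c_I\Delta_J\phi$. By \eqref{eqAlg}, $\partial_s(dd^c_I\phi)=dd^c_I\partial_s\phi-\mathcal L_{X_\phi}\Ric_I(\nu)$. Hence $dd^c_I\Box\phi=0$.

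(iii) Under the pluriclosed flow, $\partial_sg$ is minus the second Chern--Ricci tensor plus a nonnegative term \cite{strbi}. So $\Box|\xi|^2\le-|\nabla\xi|^2$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The \emph{Mabuchi energy} is defined by $d\cM(\phi)=-\av{\phi(S-\bar S)}$. For a fixed volume form $\mu$, formulas \eqref{eqAdj}, \eqref{eqNu} and Lemma \ref{LemFlow}(i) give the analogue of the Chen--Tian formula:
\begin{equation}\label{eqCT}
d\cM(\phi)=d\av{\log(\nu/\mu)}(\phi)-\av{\phi(\tr_F\Ric_J(\mu)-\bar S)}.
\end{equation}
So $d\cM$ is closed, as was shown in \cite{asu2}.

We also need a function $\cJ(\omega,F)$ of a Kähler form and a GK structure. For $\dot\omega=dd^c\psi$ and $\dot F=dd^c_I\phi$ we set
\begin{equation}\label{eqJ}
d\cJ=\av\psi_F-\av\psi_\omega+\av{\phi(\tr_F\omega-\gamma)}_F,\qquad\gamma=\av{\tr_F\omega}_F .
\end{equation}
This form is closed by Lemma \ref{LemClosed} and \eqref{eqAdj}. Differences of $\cM$ and $\cJ$ are always taken along specified homotopy classes of paths. The function $\tr_F\omega$ is positive and has fixed mean. Hence $\cJ(\omega,\cdot)$, and $\av f_F$ for a fixed smooth $f$, change by at most a constant times the length of a path.

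\subsection{Subgeodesics}

Let $w=y+i\theta$ with $\theta\in\mathbb R/2\pi\mathbb Z$, so that $d^cy=\frac12d\theta$. To a path $F_y$ with potential $H$ we attach a closed form on the product of $X$ with a cylinder, and a function:
\begin{equation}\label{eqTotal}
\bF=F_y+dy\wedge d^c_IH+dH\wedge d^cy,\qquad c=\partial_yH-\tr_F(dH\wedge d^c_IH).
\end{equation}
We call $(F_y,H)$ a \emph{subgeodesic} if $c>0$. Any compact path becomes one after adding a function of $y$ to $H$. Kähler subgeodesics $\omega_y=\omega+dd^c\psi_y$ are the case $\sigma=0$, $H=\partial_y\psi$.

Let $\Theta_0,\dots,\Theta_n$ be closed $\theta$-invariant 2-forms with $dH_i=-2\iota_{\partial_\theta}\Theta_i$. Put
$$[\Theta_0,\dots,\Theta_n](y)=\sum_i\int_{X\times\{y\}}H_i\prod_{j\neq i}\Theta_j .$$
By Stokes' theorem, the increment of this bracket over an interval is $\frac1\pi\int\Theta_0\wedge\dots\wedge\Theta_n$. If $a$ is an invariant 1-form, replacing $(\Theta_0,H_0)$ by $(\Theta_0+da,H_0+2a(\partial_\theta))$ changes the bracket by
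\begin{equation}\label{eqTrans}
2\int_{X\times\{y\}}\iota_{\partial_\theta}(a\wedge\Theta_1\wedge\dots\wedge\Theta_n).
\end{equation}

\begin{lem}\label{LemSub}
\begin{itemize}
\item[(i)] The form $\bF$ is GK with Poisson tensor $\sigma$ if and only if $c>0$. Every $\theta$-invariant GK structure with Poisson tensor $\sigma$ and with $\iota_{\partial_\theta}\bF$ exact has this form. Moreover $\partial_yH\geq c$,
$$v_\bF=c\,v_F\wedge dy\wedge d^cy,\qquad \nu_\bF=c\,\nu\wedge dy\wedge d^cy,$$
$|dw|^2$ is a constant multiple of $1/c$, and $\Delta_J\chi(y)=\chi''/c$.
\item[(ii)] We have $\partial_y\av H=\av c$. If $F_y$ and $\omega_y$ are subgeodesics, then $\av{H\tr_F\omega_y+\partial_y\psi}_F$ is nondecreasing in $y$.
\item[(iii)] A variation of $\bF$ with $\theta$-invariant potential $\Phi$ varies each $F_y$ with potential $\Phi(\cdot,y)$. It satisfies
$$\delta H=\partial_y\Phi+X_\Phi H,\qquad\delta\av H=\partial_y\av\Phi,\qquad \delta\av{H^2/2}=\partial_y\av{H\Phi}-\av{c\Phi}.$$
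\end{itemize}
\end{lem}

\begin{proof}
Define $A$ by $\iota_AF=-d^c_IH$. By \eqref{eqAlg}, the $\bF$-orthogonal of the fibres is spanned by $\partial_y+A$ and $J(\partial_y+A)$. On this complex line $\bF$ equals $c\,dy\wedge d^cy$, and $c=\partial_yH-2g(A,A)$. So $\bF^{-1}$ and $F^{-1}$ differ by a term of type $(1,1)$, and \eqref{eqP} applies. Conversely, $dw$ annihilates $\Pi$, so \eqref{eqP} forces the orthogonal of the fibres to be $J$-invariant. This gives back \eqref{eqTotal} and proves (i).

Part (ii) is the formula for increments of brackets, since $\bF^n$ has nonnegative product with a positive $(1,1)$-form.

For (iii), $\delta H=2d^c_I\Phi(\partial_\theta)=\partial_y\Phi+X_\Phi H$ by \eqref{eqAlg}. Lemma \ref{LemClosed} then gives $\delta\av H$. Integrating by parts on $X$ and using \eqref{eqAlg}, both sides of the last formula equal $\av{H\partial_y\Phi-H\tr_F(d\Phi\wedge d^c_IH)}$.
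\end{proof}

\section{A tangent lower bound for the Mabuchi energy}\label{SecTangent}

In this section we bound $\cM$ from below by a functional that is Lipschitz for the length of paths. By a \emph{quadratic density} we mean an expression
$$q(F)=f+\Theta\cdot B+\Xi\cdot\Lambda^2B,$$
where $f,\Theta,\Xi$ are fixed smooth tensors on $X$. It is \emph{affine} if $\Xi=0$. By \eqref{eqP}, $\eta\wedge F^{[n-2]}/v_F$ is a quadratic density for every 4-form $\eta$.

\begin{prop}\label{PropTangent}
Let $F_0$ be a GK structure. There are a function $U\geq0$ on its class, with $U(F_0)=0$, and a quadratic density $q_0$, with $q_0(F_0)=\bar S-S(F_0)$, such that
$$d(\cM-U)(\phi)=\av{\phi\,q_0(F)}_F .$$
Every quadratic density $q$ satisfies
\begin{equation}\label{eqq}
\av{|q(F)-q(F_0)|}_F\leq C\min\big(1,\sqrt{U(F)}\big).
\end{equation}
In particular, $\cM(F)-\cM(F_0)\geq-C\,\mathrm{length}$ along every path starting at $F_0$. The constants are uniform when $F_0$ and the coefficients of $q$ vary in smooth compact families.
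\end{prop}

\begin{proof}
We first show that if $p$ is an affine density, then $d\av p(\phi)=\av{\phi q}$ for a quadratic density $q$. For $p=f$ this is \eqref{eqAdj}. For $p=\tr_F\Theta$, with $\Theta$ of type $(1,1)$, put $\eta=d\Theta$ and write $d\phi=\iota_AF$. The variation of $\int\Theta\wedge F^{[n-1]}$ is
$$-\int\eta\wedge d^c_I\phi\wedge F^{[n-2]}=-\frac12\int\tr_F(\iota_{JA}\eta)\,v_F .$$
Let $\eta'=\eta(J\cdot,J\cdot,J\cdot)$. As $B$ is $J$-invariant and $\Pi$ is fixed, $\tr_F(\iota_{JA}\eta)=\tr_F(\iota_A\eta')+\xi(A)$ for a fixed 1-form $\xi$. The variation is therefore
$$-\frac12\int(\eta'\wedge F^{[n-2]}+\xi\wedge F^{[n-1]})\wedge d\phi=-\frac12\int\phi\,(d\eta'\wedge F^{[n-2]}+d\xi\wedge F^{[n-1]}),$$
as claimed.

Put $D=B-B_0$. Since $\nu/\nu_0=1/\det(BB_0^{-1})$,
$$\log(\nu/\nu_0)=\rho-\tr(DB_0^{-1}),\qquad\rho=\tr(BB_0^{-1})-n-\log\det(BB_0^{-1}).$$
Here $\rho\geq C^{-1}\min(|D|,|D|^2)$. By \eqref{eqCT} with $\mu=\nu_0$ and the first paragraph, the differential of $\cM-\av\rho$ is given by a quadratic density.

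Fix a Kähler form $\omega$, and let $e_2$ be the second elementary symmetric function of the eigenvalues with respect to $\omega$. The function $\omega^{[2]}\wedge F^{[n-2]}/v_F$ has constant mean and differs from $e_2(B)$ by an affine density. This has two consequences. First, $\av{|B|+|\Lambda^2B|}\le C$, because $B>0$ and $\av{\tr_F\omega}$ is constant. Second, $\av{e_2(D)}$ is the mean of an affine density.

The eigenvalues $d_i$ of $D$ are bounded below. The products $d_id_j$ that are negative are thus bounded in absolute value by $C\min(|D|,|D|^2)$, and so $|\Lambda^2D|\leq C(e_2(D)+C\rho)$. For a small fixed $\epsilon_0>0$,
$$U=\av{\rho+\epsilon_0e_2(D)}\geq C^{-1}\av{\rho+|\Lambda^2D|}.$$
The differential of $\cM-U$ is given by a quadratic density $q_0$. Its value at $F_0$ is as stated because $dU$ vanishes there. Finally, $|q(F)-q(F_0)|\leq C(|D|+|\Lambda^2D|)$. The mean of the right side is at most $C(\sqrt U+U)$, and it is also bounded. This proves \eqref{eqq}.
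\end{proof}

\section{Approximate geodesics}\label{SecGeod}

In this section we fix a subgeodesic $(F_y,H)$, $y\in[0,1]$, with $|H|\leq N$. We choose $s_0\in(0,1)$ such that the flow of $F_0$ exists on $[0,2s_0]$. By Theorem \ref{ThmStreets}, so do the flows of all the $F_y$.

\subsection{The construction}

\begin{prop}\label{PropGeod}
There are a sequence $s_j\to0$ and, for each $j$, a smooth family of subgeodesics $(\hat F_{s,y},\hat H)$, $s\in[0,s_0]$, $y\in[0,1]$, with $0\leq\hat H\leq6N$, such that the following holds as $j\to\infty$. Write $F_y^s=\Psi_{s_j+s}F_y$ and
$$e(s,y)=\int_0^y\av{\hat H}\,dy',\qquad m(s,y)=\cM(\hat F_{s,y})-\cM(F^s_0).$$
\begin{itemize}
\item[(i)] For $i=0,1$, a path of length $o(1)$ joins $F^s_i$ to $\hat F_{s,i}$. The resulting path from $F^s_0$ to $F^s_1$ is homotopic to $F^s_y$.
\item[(ii)] $e(0,y)-y\,e(0,1)\to0$ uniformly in $y$.
\item[(iii)] For $t\in(0,s_0]$,
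\begin{align*}
e(t,\cdot)-e(0,\cdot)-\int_0^tm(s,\cdot)\,ds&\to0\quad\text{in }L^1([0,1]),\\
e(t,1)-e(0,1)-\int_0^t\big(\cM(F^s_1)-\cM(F_0^s)\big)ds&\to0 .
\end{align*}
\end{itemize}
The convergences are uniform in $s$ and $t$.
\end{prop}

\begin{proof}
We work on $X\times\Sigma$, where $\Sigma=\mathbb C/(2\mathbb Z+2\pi i\mathbb Z)$. We choose in turn a large number $K$, a small $s_1$, a small $\delta$ dividing $s_1$, and a large $N'$. The sequence is obtained by letting $K\to\infty$. Constants $C$ depend only on the given subgeodesic, and constants $C_K$ may also depend on $K$.

\medskip\noindent\emph{Step 1: initial data.}
Let $\ell(y)=\frac12(1-\cos\pi y)$. For $0\leq a\leq b\leq1$ put $r=b-a$, and consider the loop $F_{a+r\ell(y)}$ with the potential
$$r\ell'(y)H(\cdot,a+r\ell(y))+6Ny.$$
Since $|\ell''|<5$, this is a subgeodesic with $c\geq N$. It defines a GK structure $\bF^{a,b}$ on $X\times\Sigma$, invariant under $\theta$-translations and under $w\mapsto-w$. On the diagonal $a=b$ it is the product of $F_a$ with a flat metric. By Lemma \ref{LemSub}(iii), the potentials in the directions $a$ and $b$ are
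$$\Phi_a=(1-\ell)H(\cdot,a+r\ell),\qquad\Phi_b=\ell\,H(\cdot,a+r\ell).$$

All the operations below preserve the two symmetries. From now on $H$ and $c$ refer to the structures on $X\times\Sigma$. By the reflection symmetry, $H$ is constant on the fibres $y=0$ and $y=1$. Until Step 5 these constants are $0$ and $6N$. Since $\partial_yH\geq c$, we have $0\le H\le6N$ for $y\in[0,1]$.

\medskip\noindent\emph{Step 2: the iteration.}
Put $\kappa=K\sin^2\pi y$ and $k=\kappa/s_1$. We repeat the following $s_1/\delta$ times: run the flow on $X\times\Sigma$ for time $\delta$, then add $r\delta\,dd^ck$. The flow exists by Theorem \ref{ThmStreets}. The addition leaves $I$ and $\sigma$ unchanged, and increases $c$ by $r\delta k''$. We must check that $c$ stays positive.

Let $c_*=Ne^{-rk}$. Suppose that $c\geq qc_*$ at the start of a step, with $q\in[\frac12,1]$. For $s\in[0,\delta]$ put
$$\beta=qc_*-s\,(rk''+c_*/2).$$
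As $(\log c_*)''=-rk''$, we have $\beta\geq c_*/4$ and $\partial_s\beta<(\log\beta)''$ when $\delta$ is small, uniformly in $q$ and $r$. By Lemmas \ref{LemFlow}(iii) and \ref{LemSub}(i), $\Box\log c\geq0$. The maximum principle gives $c\geq\beta$. After the addition, $c\geq(q-\delta/2)c_*$. Starting from $q=1$, we conclude that the iteration is well defined and that
\begin{equation}\label{eqc}
c\geq Ne^{-k}/4\quad\text{at all times.}
\end{equation}

\medskip\noindent\emph{Step 3: the ends.}
During the flow, $\Box\Phi_a=\Box\Phi_b=0$. Each addition changes $\Phi_b$ by $\delta k$ and $\Phi_a$ by $-\delta k$. Hence $|\Phi_a|,|\Phi_b|\leq N+K$.

Let $\epsilon=\sqrt{s_1}$. Choose a smooth even 2-periodic function $\chi\geq\operatorname{dist}(y,2\mathbb Z)$ with $\chi(0)\leq\epsilon$, with $\chi''\leq C/\epsilon$ on $[-\epsilon,\epsilon]$, and with $\chi''\leq0$ on $[\epsilon,2-\epsilon]$. On $[-\epsilon,\epsilon]$ we have $k\leq\pi^2K$. So \eqref{eqc} gives $\Delta_J\chi\leq C_K/\epsilon$ everywhere. The initial value of $|\Phi_b|$ and the sum of all additions are at most $C_K\chi$. By the maximum principle, $|\Phi_b|\leq C_K(\chi+s_1/\epsilon)$. The same argument applies to $\Phi_a$ near $y=1$. For $s_1$ small we get
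\begin{equation}\label{eqEnds}
|\Phi_b|\leq1/K\ \text{ on }y=0,\qquad|\Phi_a|\leq1/K\ \text{ on }y=1 .
\end{equation}

\medskip\noindent\emph{Step 4: the volume between the ends.}
Take $a=0$, write $\bF^b=\bF^{0,b}$ and $\Phi=\Phi_b$, and consider
$$\mathcal E=\int_0^1db\int_{X\times\Sigma}\Phi\,v_{\bF^b}.$$
This is a bounded positive multiple of $\iint\av{c\Phi}\,dy\,db$, the integral being over $[0,1]^2$. By Lemma \ref{LemSub}(iii),
\begin{align*}
\iint\av{c\Phi}\,dy\,db&=6N\int_0^1\av\Phi|_{y=1}\,db-\Big[\int_0^1\av{H^2/2}\,dy\Big]_{b=0}^{b=1},\\
\int_0^1\av\Phi|_{y=1}\,db&=\int_0^1\av\Phi|_{y=0}\,db+\Big[\int_0^1\av H\,dy\Big]_{b=0}^{b=1}.
\end{align*}
With \eqref{eqEnds} and $0\leq H\leq6N$, this shows that $|\mathcal E|\leq C$ at all times.

We now follow the growth of $\mathcal E$. During the flow, Lemma \ref{LemFlow} gives $\partial_s\int\Phi v_\bF=-\int\Phi Sv_\bF$. Apply Proposition \ref{PropTangent} on $X\times\Sigma$, with the product structure $\bF^0$ as base point. Since $|\Phi|\le N+K$, we obtain $\partial_s\mathcal E\geq-C(N+K)$. The total loss is at most $1$ if $s_1$ is small.

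At an addition, $v_{\bF^b}$ changes by $b\delta\,dd^ck\wedge(\bF^b)^{[n]}$. By \eqref{eqAdj}, $\int\Phi\,dd^ck\wedge(\bF^b)^{[n]}=\partial_b\int kv_{\bF^b}$. So $\mathcal E$ increases by
$$\delta\int_0^1\partial_b\Big(b\int kv_{\bF^b}\Big)db+O(\delta^2)=\delta\int kv_{\bF^1}+O(\delta^2).$$
The error term involves only $k$ and the volume of the fibres, so its sum over all steps is at most $1$ if $\delta$ is small. Summing, the average of $\int\kappa v_{\bF^1}$ over the $s_1/\delta$ steps is at most $C$. Hence at some time $s_j\leq s_1$, just before an addition, the structure $\bF^{0,1}$ satisfies
\begin{equation}\label{eqMass}
\int_0^1\av c\,\sin^2\pi y\,dy\leq C/K .
\end{equation}
We stop the iteration at this moment, for all $(a,b)$.

\medskip\noindent\emph{Step 5: a second flow.}
Add $N'dy\wedge d^cy$ to every $\bF^{a,b}$, and run the flow for time $s\in[0,s_0]$. Since $\Box\log c\ge0$, the inequality $c>N'$ is preserved. Now $\Delta_J\chi\leq C/(\epsilon N')$, so for $N'$ large \eqref{eqEnds} persists with $2/K$ in place of $1/K$. Let $\hat F_{s,y}$ be the fibres of $\bF^{0,1}$, and put $\hat H=H-N'y$. This is a subgeodesic, and $\hat H$ increases from $0$ to $6N$.

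On the diagonal, all the fibres of $\bF^{a,a}$ equal $F^s_a$. So (i) follows from \eqref{eqEnds}, the homotopy being supplied by the triangle of parameters $(a,b)$. Part (ii) follows from \eqref{eqMass}, since $e(0,\cdot)$ is $6N$-Lipschitz and its second derivative is the function $\av c$ in \eqref{eqMass}.

It remains to prove (iii). As $\nu_\bF=c\,\nu\wedge dy\wedge d^cy$, each fibre evolves by $\partial_sF=-\Ric_I(\nu)+dd^c_I\log c$. Apply \eqref{eqNu} on the total space and on the fibre. The equation $\Box\Phi=0$ for $\Phi=\Phi_b$ becomes
$$\partial_s\Phi=\Delta_J^{X}\Phi+(\partial_b-X_\Phi)\log c ,$$
where $\Delta_J^X$ is the Laplacian of the fibre. The volume $V$ of the fibres satisfies $\partial_sV=-\bar SV$. Using Lemma \ref{LemFlow}(i), \eqref{eqAlg} and \eqref{eqAdj}, we find on each fibre
\begin{equation}\label{eqKey}
\partial_s\av\Phi=-\av{\Phi(S-\bar S)}+\partial_b\av{\log c}.
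\end{equation}
We integrate in $b$ with $a=0$. By Lemma \ref{LemSub}(iii) and \eqref{eqEnds}, $\int_0^1\av\Phi\,db=e(s,y)-3Ny^2+O(1/K)$. The first term on the right of \eqref{eqKey} integrates to $m(s,y)$. The second integrates to $\av{\log(c/(6N+N'))}$. Its $L^1$-norm in $y$ is at most $12N/N'$, because $c>N'$ and $\int_0^1\av{c-N'}\,dy=6N$. This proves the first statement in (iii).

The same computation with $\Phi_a$, along $b=1$, gives that statement with $e(s,y)$ replaced by $e(s,y)-e(s,1)$, and $m$ replaced by $\cM(\hat F_{s,y})-\cM(F^s_1)$. Subtracting the two gives the second statement.
\end{proof}

\subsection{The slope inequality}

We now combine Propositions \ref{PropTangent} and \ref{PropGeod}. The term $\cJ$ will be needed for the equality case in Section \ref{SecTC}.

\begin{thm}\label{ThmSlope}
Let $(F_y,H)$, $y\in[0,1]$, be a subgeodesic with $|H|\leq N$, and let $\varepsilon\geq0$. If $\varepsilon>0$, let $\omega_y=\omega+dd^c\psi_y$ be a Kähler subgeodesic in the de Rham class of $F_0$. Put $\Gamma=\bar S-S(F_0)+\varepsilon(\tr_{F_0}\omega_0-n)$. Then
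$$\Big[\cM(F_y)+\varepsilon\cJ(\omega_y,F_y)\Big]_{y=0}^{y=1}\geq-6N\sup|\Gamma|+\varepsilon\big(\av{\dot\psi_0}_{F_0}-\av{\dot\psi_1}_{\omega_1}\big).$$
\end{thm}

\begin{proof}
Call the left side $\Lambda$, and put $E'(y)=\av{\dot\psi_y}_{\omega_y}$, an increasing function. Take the families of Proposition \ref{PropGeod}, fix $t\in(0,s_0]$, and denote averages over $s\in[0,t]$ by bars. Constants do not depend on $j$, $t$ or $y$. Terms $o(1)$ tend to $0$ in $L^1(dy)$ as $j\to\infty$, for fixed $t$. Put
$$h(s,y)=\cJ(\omega_y,\hat F_{s,y})-\cJ(\omega_0,\hat F_{s,0}).$$

\emph{Upper bound.} The function $e(t,\cdot)$ is convex and vanishes at $0$. By (ii) and (iii),
\begin{equation}\label{eqUp}
\bar m(y)\leq y\,\big(\cM(F_1)-\cM(F_0)+Ct\big)+o(1).
\end{equation}
By (i) and Proposition \ref{PropTangent}, $m\geq-C$. Together with (ii) and (iii), this gives $y\,e(s,1)-e(s,y)\leq Ct+o(1)$ for $s\leq t$. By \eqref{eqJ} and Lemma \ref{LemSub}(ii), $\partial_yh$ is a nondecreasing function minus $\gamma\,\partial_ye+E'$. Hence
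$$h(s,y)\leq y\,h(s,1)+y\,(E'(1)-E'(0))+Ct+o(1).$$
By (i), $h(s,1)=\cJ(\omega_1,F_1)-\cJ(\omega_0,F_0)+O(t)+o(1)$. Altogether,
\begin{equation}\label{eqUp2}
\bar m+\varepsilon\bar h\leq y\big(\Lambda+\varepsilon(E'(1)-E'(0))\big)+Ct+o(1).
\end{equation}

\emph{Lower bound.} Apply Proposition \ref{PropTangent} with base point $F^s_0$, and write $U(s,y)=U(\hat F_{s,y})$. By (i),
$$m=U+\int_0^y\av{\hat Hq_0}\,dy'+o(1).$$
The integrand is bounded, so \eqref{eqUp} gives $\bar U(y)\leq Cy+o(1)$. Next,
$$\partial_y(m-U+\varepsilon h)=\big\langle\hat H\big(q_0+\varepsilon(\tr_{\hat F}\omega_y-\gamma)\big)\big\rangle_{\hat F}+\varepsilon\big(\av{\dot\psi_y}_{\hat F}-E'(y)\big).$$
By \eqref{eqq}, the density that multiplies $\hat H$ differs from $\Gamma$ by at most $C(\sqrt U+y+t)+o(1)$ in $L^1(v_{\hat F})$. A path of length at most $6Ny+o(1)$ joins $F_0^s$ to $\hat F_{s,y}$, so $\av{\dot\psi_y}_{\hat F}=\av{\dot\psi_0}_{F_0}+O(y+t)+o(1)$. We integrate, average in $s$, and use $0\leq\bar U\leq Cy+o(1)$. This gives
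$$\bar m+\varepsilon\bar h\geq y\big(-6N\sup|\Gamma|+\varepsilon(\av{\dot\psi_0}_{F_0}-E'(0))\big)-C(y^{3/2}+t)-o(1).$$
Compare with \eqref{eqUp2} and let $j\to\infty$, then $t\to0$. Dividing by $y$ and letting $y\to0$ finishes the proof.
\end{proof}

\begin{cor}\label{CorMin}
If $F_0$ is cscGK, then $\cM(F_1)\geq\cM(F_0)$ along every path in its class. In particular, $\cM$ is single valued on that class.
\end{cor}

\begin{proof}
Make the path a subgeodesic, and take $\varepsilon=0$, so that $\Gamma=0$. For the last claim, apply this to a loop and to its reverse.
\end{proof}

\section{Poisson test configurations}\label{SecTC}

In this section, $L$ is an ample line bundle on $X$ and $\alpha=2\pi c_1(L)$. A \emph{test configuration} is a normal variety $\cX$ with a $\mathbb C^*$-action, a flat projective equivariant map $\tau:\cX\to\mathbb C$, and a relatively ample equivariant $\mathbb Q$-line bundle $\cL$, whose fibre over $1$ is $(X,L)$. Following \cite{aps}, it is \emph{Poisson} if $\sigma$ extends from $\cX\setminus\cX_0\cong X\times\mathbb C^*$ to a Poisson bracket on $\cX$. The triple $(X,\sigma,L)$ is \emph{Poisson K-polystable} if every Poisson test configuration has Donaldson--Futaki invariant $\DF\geq0$, with equality only when $\cX_0$ is isomorphic to $(X,\sigma)$ as a Poisson variety.

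Embed $\cX$ equivariantly in $\mathbb P^d\times\mathbb C$ by the sections of a multiple $p\cL$, so that each fibre $\tau\neq0$ is embedded by a basis of $H^0(X,L^p)$. Let $\Omega$ be $1/p$ times an $S^1$-invariant Fubini--Study form, plus an invariant Kähler form on $\mathbb C$. With $\tau=e^{-w}$, it defines a Kähler subgeodesic $\omega_y=\omega+dd^c\psi_y$, $y\geq0$, with $\dot\psi$ bounded. The form $\Omega$ is smooth on a resolution of $\cX$, where the set $\{|\tau|\le e^{-y}\}$ has exponentially small volume. So $E'(y)=\av{\dot\psi_y}_{\omega_y}$ satisfies
\begin{equation}\label{eqTail}
0\leq E'(\infty)-E'(y)\leq Ce^{-y/C}.
\end{equation}
By \cite[Theorem A]{bhj}, the Kähler Mabuchi energy of $\omega_y$ has an asymptotic slope, which is a positive multiple of a number $M^{NA}$. One has $M^{NA}\leq\DF$, with equality if and only if $\cX_0$ is reduced.

\subsection{The stability theorem for adapted classes}

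\begin{defn}
A GK class $\cG$ with de Rham class $\alpha$ is \emph{adapted} to $(\cX,\cL)$ if there is an $S^1$-invariant 1-form $a$ over $0<|\tau|\leq1$ with the following properties. It extends smoothly to an equivariant resolution of $\cX$. The form $\bF=\Omega+da$ is a subgeodesic $F_y$ in $\cG$. The volume forms $\nu_y$ of $F_y$ satisfy $\nu_y\leq C\omega_y^n$.
\end{defn}

The potential $H=\dot\psi+2a(\partial_\theta)$ is then bounded.

\begin{lem}\label{LemRay}
As $y\to\infty$, we have $\cJ(\omega_y,F_y)=o(y)$ and $\cM(F_y)\leq\cM(\omega_y)+o(y)$.
\end{lem}

\begin{proof}
Let $\mu_y=\omega_y^{[n]}$. Let $\varrho$ be the curvature of the metric that these volume forms define on the relative anticanonical bundle, with moment function $-\partial_y\log\mu_y$. Pass to a higher resolution on which the Gauss map of the fibres $\cX_\tau\subset\mathbb P^d$ is a morphism. There $\varrho$ is smooth, being pulled back from the determinant of the tautological bundle. By \eqref{eqCT},
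$$\partial_y\big(\cM(F_y)-\av{\log(\nu_y/\mu_y)}\big)=\bar S\av H-\av{H\tr_F\varrho-\partial_y\log\mu_y}.$$
The right side is a combination of the brackets $[\bF,\dots,\bF]$ and $[\varrho,\bF,\dots,\bF]$. Replacing $\bF$ by $\Omega$ in it gives $\partial_y\cM(\omega_y)$. Similarly, $\partial_y\cJ(\omega_y,F_y)$ is a combination of brackets in $\Omega$ and $\bF$, which vanishes when $\bF$ is replaced by $\Omega$.

By \eqref{eqTrans} and Stokes' theorem, each replacement changes a bracket by the integral of a fixed smooth form over the part $|\tau|\leq e^{-y}$ of the resolution. These integrals tend to zero. Finally, $\log(\nu_y/\mu_y)\leq C$.
\end{proof}

\begin{thm}\label{ThmAdapted}
Suppose that $\cG$ contains a cscGK structure and is adapted to a Poisson test configuration $(\cX,\cL)$. Then $\DF\geq0$. If $\DF=0$, then $\cX_0$ is isomorphic to $(X,\sigma)$.
\end{thm}

We use two facts from \cite{asu2} about a cscGK structure $F_*$. Call $\phi$ a \emph{Killing potential} if $F_*^{-1}d\phi$ preserves $J$. First, these vector fields generate a compact group, whose complexification $G$ is the connected reduced automorphism group of $(X,\sigma)$. This linear algebraic group preserves $L$ and $\cG$. Second, the linearization of $\bar S-S$ at $F_*$ is a self-adjoint elliptic operator of order four, whose kernel consists of the Killing potentials.

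\begin{proof}
Corollary \ref{CorMin} and Lemma \ref{LemRay} give $0\leq M^{NA}\leq\DF$. Assume that $\DF=0$. Then $\cX_0$ is reduced and $\cM(F_y)\leq o(y)$.

Let $F_*\in\cG$ be cscGK. For Kähler forms in $\alpha$ put
$$\jmath(\omega+dd^c\psi)=\av\psi_{F_*}-E(\psi),$$
where $E$ is the Monge--Ampère energy, $dE(\dot\psi)=\av{\dot\psi}_{\omega+dd^c\psi}$. Thus $\jmath=\cJ(\cdot,F_*)$ up to a constant.

\medskip\noindent\emph{Step 1: compactness.}
Let $\iota_i:X\to\mathbb P^d$ be embeddings given by bases $\mathbf s_i$ of $H^0(X,L^p)$, and suppose that $\jmath$ is bounded above on the forms $p^{-1}\iota_i^*\omega_{FS}$. We claim that a subsequence converges to a finite morphism. Rescale so that $\mathbf s_i\to\mathbf s\neq0$. The potentials $p^{-1}\log|\mathbf s_i|^2$ converge in $L^1$, so their energies are bounded below. As $E$ is upper semicontinuous, $p^{-1}\log|\mathbf s|^2$ has finite energy, and therefore zero Lelong numbers \cite{gz}. So $\mathbf s$ has no base point, and the claim follows from the ampleness of $L$.

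If the $\iota_i$ all have the same image, the limit has degree one and is an isomorphism onto that image. Since $G$ is closed in $\mathrm{Aut}(X)$, the minimum
$$f(Y)=\min_{g\in G}\jmath(g_*\omega_Y)$$
is attained for every $Y\geq0$. The function $f$ is Lipschitz, because $\dot\psi$ is bounded. We shall show that it is bounded above.

\medskip\noindent\emph{Step 2: orthogonality.}
Fix $Y$ and a minimizer $g$, and put $F=g^*F_*$. We claim that $\tr_F\omega_Y-n$ is orthogonal to the Killing potentials of $F$. Let $\phi$ be one of them, and define $\zeta\in\mathrm{Lie}(G)$ by $\iota_\zeta F=d^c_I\phi$. For a Kähler form $\omega'$ in $\alpha$ write $\mathcal L_\zeta\omega'=dd^c\psi$. Then
\begin{equation}\label{eqInv}
\av{\phi(\tr_F\omega'-n)}_F+\av\psi_F-\av\psi_{\omega'}=0 .
\end{equation}
Indeed, adding $dd^cu$ to $\omega'$ adds $\zeta u$ to $\psi$, and by \eqref{eqAdj} this does not change the left side. So we may assume that $\omega'$ is invariant under $J\zeta$, and that $F-\omega'=da'$ with $a'$ invariant. Then $\phi$ and $\psi$ are moment functions for $J\zeta$. The left side is a combination of brackets, with $J\zeta$ in place of $\partial_\theta$, which vanishes when $F$ is replaced by $\omega'$. The correction \eqref{eqTrans} is zero, because $X$ has no $(2n+1)$-forms. This proves \eqref{eqInv}.

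For $\omega'=\omega_Y$, the last two terms of \eqref{eqInv} cancel by the minimality of $g$. The claim follows.

\medskip\noindent\emph{Step 3: $f$ is bounded above.}
By Step 2 and the Fredholm alternative, there is a smooth path $F^\varepsilon$ in $\cG$, with $F^0=F$, such that
$$\bar S-S(F^\varepsilon)+\varepsilon(\tr_{F^\varepsilon}\omega_Y-n)=O(\varepsilon^2).$$
Join $F^\varepsilon$ to $F_{Y+1}$ in unit time, smoothly in $\varepsilon$, and continue along $F_{Y+y}$ for $y\geq1$. After adding a bounded function of $y$ to the potential, this is a subgeodesic on $[0,\infty)$. Its potential is bounded by some $N$ independent of $\varepsilon$.

Apply Theorem \ref{ThmSlope} to this subgeodesic and to $\omega_{Y+y}$, on $[0,R]$ rescaled to $[0,1]$. The rescaling multiplies all potentials by $R$. By Lemma \ref{LemRay}, the left side is at most $o(R)$. Dividing by $R$ and letting $R\to\infty$ gives
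$$0\geq-N\,O(\varepsilon^2)+\varepsilon\big(\av{\dot\psi_Y}_{F^\varepsilon}-E'(\infty)\big).$$
Letting $\varepsilon\downarrow0$, we get $\av{\dot\psi_Y}_F\leq E'(\infty)$. The derivative of $y\mapsto\jmath(g_*\omega_y)$ at $Y$ is $\av{\dot\psi_Y}_F-E'(Y)$. So by \eqref{eqTail}, the upper right derivative of $f$ at $Y$ is at most $Ce^{-Y/C}$. Hence $f$ is bounded above.

\medskip\noindent\emph{Step 4: the central fibre.}
Compose $g_Y^{-1}$, for a minimizer $g_Y$, with the embedding of $X$ as the fibre $\tau=e^{-Y}$. These are Poisson maps $\iota_Y:X\to\cX$. By Steps 1 and 3, they converge along a sequence $Y\to\infty$ to a finite Poisson map $\iota:X\to\cX_0$. Passing to the limit of cycles gives $\iota_*[X]=[\cX_0]$. Since $\cX_0$ is reduced, $\iota$ is surjective and birational, and $\mathcal O_{\cX_0}\subset\iota_*\mathcal O_X$. By flatness these two sheaves have the same Hilbert polynomial. They are therefore equal, and $\iota$ is an isomorphism.
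\end{proof}

\subsection{The standard class}

It remains to produce adapted classes. The existence statement in the next lemma is due to Goto and Gualtieri \cite{goto1,gua2}. We include a proof because we also need connectedness.

\begin{lem}\label{LemStandard}
Let $(Z,\omega)$ be a compact Kähler manifold with $H^{0,2}(Z)=0$, and let $\sigma$ be a holomorphic Poisson structure on it. For small $\lambda\in\mathbb C$ there is a GK structure $F^\lambda=\omega+O(\lambda)$ in $[\omega]$, with Poisson tensor $\lambda\sigma$, invariant under the common symmetries of $\omega$ and $\sigma$. All GK structures in $[\omega]$ with Poisson tensor $\lambda\sigma$ that lie in a fixed small $C^2$-neighbourhood of $\omega$ are in the class of $F^\lambda$.
\end{lem}

\begin{proof}
Every closed real form in $[\omega]$ is uniquely $F=\omega+dd^cf+d(\beta+\bar\beta)$, with $f$ of mean zero and $\beta\in\bar\partial^*\Omega^{0,2}$. Let $\Pi_\lambda$ be the bivector in \eqref{eqP} for $\lambda\sigma$, and let $\eta=(F^{-1}-\Pi_\lambda)^{2,0}$. We identify $\eta$ with a $(0,2)$-form by means of $\omega$. At $F=\omega$, the linearization of $\eta$ in $\beta$ is $\pm\bar\partial\beta$. By the implicit function theorem in Hölder spaces, the equation $\bar\partial^*\eta=0$ has a unique small solution $\beta(\lambda,f)$ for small $(\lambda,f)$. It is smooth if $f$ is.

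The $(3,0)$-part of the Jacobi identity for $F^{-1}$, together with the fact that $\Pi_\lambda^{2,0}$ is holomorphic Poisson, gives $|\bar\partial\eta|\leq\epsilon(|\eta|+|\nabla\eta|)$, where $\epsilon$ tends to $0$ with $(\lambda,f)$. Since $H^{0,2}(Z)=0$, the elliptic estimate forces $\eta=0$. So the GK structures near $\omega$ are parametrized by $f$ in a ball. Take $F^\lambda$ to be the one with $f=0$.
\end{proof}

\begin{defn}\label{DefStandard}
Suppose that $H^{0,2}(X)=0$. For small $\lambda$, the \emph{standard class} $\cG_\lambda$ is the GK class of $F^\lambda$.
\end{defn}

Covering a segment of Kähler forms by finitely many of these neighbourhoods shows that two choices of $\omega\in\alpha$ give the same $\cG_\lambda$ for small $\lambda$.

\begin{thm}\label{ThmMain}
Let $(X,L)$ be a polarized manifold with $H^{0,2}(X)=0$, and let $\sigma$ be a holomorphic Poisson structure. Suppose that $\cG_\lambda$ contains a cscGK structure for a sequence of nonzero $\lambda$ tending to $0$. Let $(\cX,\cL)$ be a Poisson test configuration, and assume one of the following:
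\begin{itemize}
\item[(a)] $L$ is $\mathbb Q$-linearly equivalent to a combination of $K_X$ and of Poisson divisors;
\item[(b)] the birational map $\cX\dashrightarrow X\times\mathbb C$ is a morphism;
\item[(c)] $\cX$ is smooth.
\end{itemize}
Then $\DF\geq0$, with equality only if $\cX_0$ is isomorphic to $(X,\sigma)$.
\end{thm}

\begin{proof}
By Theorem \ref{ThmAdapted}, it suffices to show that $\cG_\lambda$ is adapted to $(\cX,\cL)$ for all small $\lambda$. We construct a form $\bF=\Omega+da$ satisfying $\bF J+J^*\bF=\bF Q\bF$ for the Poisson tensor $\lambda\sigma$. The form $a$ will be invariant and smooth on a resolution, and $\sup|da|_\Omega\to0$ as $\lambda\to0$. Then $\bF$ is taming, hence a subgeodesic by Lemma \ref{LemSub}, and $\nu_y\leq C\omega_y^n$. In each case the fibre $F_0$ converges smoothly to $\omega_0$, so it lies in $\cG_\lambda$.

In case (c), compactify $\cX$ trivially over $\infty$. The result is birational to $X\times\mathbb P^1$, so it has $H^{0,2}=0$. For a suitable choice of the form on the base, $\Omega$ extends from $|\tau|\leq1$ to an invariant Kähler form. Apply Lemma \ref{LemStandard} to it.

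In cases (a) and (b) we use the flow construction of Hitchin and Gualtieri \cite{hit,gua1}. Suppose that $\eta$ is a closed $(1,1)$-form and $V$ is a vector field with
\begin{equation}\label{eqV}
\mathcal L_VJ=-Q\eta,\qquad\mathcal L_VQ=0 .
\end{equation}
If $\partial_r\bF=\eta+\mathcal L_V\bF$, then $\mathcal D=\bF J+J^*\bF-\bF Q\bF$ satisfies $\partial_r\mathcal D=\mathcal L_V\mathcal D$. So if $\mathcal D$ vanishes for an initial form $\bF^{\rm in}$, it vanishes for
$$\bF=\varphi_1^*\bF^{\rm in}+\int_0^1\varphi_r^*\eta\,dr,$$
where $\varphi_r$ is the flow of $V$. In case (a) we take $\bF^{\rm in}=0$, $\eta=\Omega$ and $\mathcal N=\cL$. In case (b) we take $\bF^{\rm in}=F^\lambda$, $\eta=\Omega-\omega$ and $\mathcal N=\cL-L$, where $F^\lambda$, $\omega$ and $L$ are pulled back from $X$. In both cases $\eta$ is the curvature of an invariant metric on $\mathcal N$, up to a form on the base, which $Q$ annihilates.

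We now construct $V$. The components of $\cX_0$ are Poisson divisors, because $\tau$ is a Casimir. So on the regular part of $\cX$, a multiple $p'\mathcal N$ is a combination of $K_\cX$ and of Poisson divisors. To a local frame $e$ of $p'\mathcal N$ we attach a vector field $V_e$, additively under tensor products, by two rules. For a frame of $-K_\cX$, it is the modular field $f\mapsto\operatorname{div}X_f$ of the corresponding volume form. For a frame of a Poisson divisor, given by a meromorphic function $u$, it is $X_{\log|u|^2}$.

Each $V_e$ preserves $Q$ and is the real part of a holomorphic vector field, which extends across the singular set by normality. We have $V_{ue}=V_e+X_{\log|u|^2}$ for a unit $u$. Hence
$$V=\big(V_e-X_{\log|e|^2}\big)/p'$$
is globally defined. It is invariant, tangent to the fibres, and satisfies \eqref{eqV}.

Derivations and biderivations of $\mathcal O_\cX$ extend locally to the ambient space. So over $|\tau|\le1$, $V$ is the restriction of a smooth vector field on $\mathbb P^d\times\mathbb C$, tangent to the fibres and of size $O(\lambda)$ in $C^1$. The forms $\eta$ and $\bF^{\rm in}$ are also restrictions of smooth ambient forms. For a closed form $\beta$ we have $\varphi_r^*\beta-\beta=d\int_0^r\varphi_{r'}^*\iota_V\beta\,dr'$. It follows that $\bF=\Omega+da$, where $a$ is invariant and is the restriction of a smooth ambient form, and that $\sup|da|_\Omega=O(\lambda)$.
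\end{proof}

\section{The Fano case}

We end with the consequences for Fano manifolds. There $H^{0,2}(X)=0$, and $L=-K_X$ satisfies condition (a) of Theorem \ref{ThmMain}. This proves Theorem \ref{ThmFano}.

For a Kähler--Einstein Fano manifold, \cite[Theorem 1]{aps} constructs cscGK structures with Poisson tensor $\lambda\sigma$ when $\sigma$ is polystable in the sense of geometric invariant theory. This hypothesis cannot be removed.

\begin{cor}\label{CorKE}
Let $X$ be a Kähler--Einstein Fano manifold. If the standard class $\cG_\lambda$ in $2\pi c_1(X)$ contains a cscGK structure for a sequence of nonzero $\lambda$ tending to $0$, then the $\mathrm{Aut}_0(X)$-orbit of $\sigma$ in $H^0(X,\Lambda^2T^{1,0}X)$ is closed.
\end{cor}

\begin{proof}
The group $\mathrm{Aut}_0(X)$ is reductive and the Futaki invariant vanishes. If the orbit is not closed, the Hilbert--Mumford criterion gives a one-parameter subgroup that degenerates $\sigma$ to a tensor $\sigma_0$ with closed orbit. The associated product test configuration is Poisson and has $\DF=0$. Its central fibre $(X,\sigma_0)$ is not isomorphic to $(X,\sigma)$, which contradicts Theorem \ref{ThmFano}.
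\end{proof}

\begin{rem}
Let $X=\mathbb P^1\times\mathbb P^1$, and let $\sigma$ vanish on an irreducible nodal anticanonical curve. Then $(X,\sigma)$ has no infinitesimal automorphism, so the Futaki and Matsushima obstructions of \cite{asu2} give no information. Scaling affine coordinates centred at the node degenerates $\sigma$ to a tensor vanishing on a reducible curve, so the orbit of $\sigma$ is not closed. By Corollary \ref{CorKE}, $\cG_\lambda$ contains no cscGK structure for any sufficiently small $\lambda\neq0$.
\end{rem}

\end{document}
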